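\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\AA{\mathbb A}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}

\begin{document}

\title[Linear bounds for Betti numbers of curves]{Linear bounds for the Betti numbers of curves and their tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\langle a_1,\ldots,a_n\rangle$ be a numerical semigroup of width $w=a_n-a_1$, and let $I_H^*$ be the ideal of the tangent cone of its semigroup ring. We prove that $\beta_i(I_H^*)\le 8n\binom{n-1}{i}w$ for all $i$. Thus the Betti numbers grow at most linearly with the width in every embedding dimension, and this order is attained. The proof rests on a result for arbitrary curves: the ideal of a reduced curve $X\subset\PP^n$ of degree $d$ satisfies $\beta_i(I_X)\le 4n\binom{n-1}{i}d$, which is optimal up to an absolute factor. A similar bound holds for the tangent cone of an irreducible curve at any point.
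\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $H$ be the numerical semigroup minimally generated by $a_1<\cdots<a_n$, where $n\ge2$. Write $I_H$ for the ideal of the monomial curve $(t^{a_1},\ldots,t^{a_n})$, and $I_H^*$ for the ideal of its tangent cone at the origin. When $n=3$, the ideal $I_H$ has at most three generators by a theorem of Herzog \cite{H}. There is no bound for $I_H$ when $n=4$, by Bresinsky \cite{Br}, and none for $I_H^*$ when $n=3$, by an example of Shibuta (see \cite[Section 3.3]{HS}). Boundedness is restored once the width $w=a_n-a_1$ is fixed. Vu \cite{V} showed this for all the Betti numbers of $I_H$, and Herzog and Stamate \cite{HS} for those of $I_H^*$.

These proofs give no estimate. Herzog and Stamate conjectured that $\mu(I_H^*)\le\binom{w+1}{2}$, and the corresponding value for $\beta_i$ is $(i+1)\binom{w+1}{i+2}$; see \cite{CMS,MS}. Caviglia, Moscariello and Sammartano \cite{CMS} proved that $\beta_i(I_H)\le\binom{w}{i+1}(3\mathrm e)^{\sqrt{2w}}$, and they confirmed the conjectured bounds for $I_H$ when $n=4$ and $w\ge 40$. The conjectured values come from semigroups with $n=w+1$. For $n=3$, Lan, Tu and Vu \cite{LTV} found that much more is true. They computed the equations of the tangent cone and obtained bounds that are linear in $w$. This raises the following question.

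\begin{ques}
How fast can the Betti numbers of $I_H^*$ grow with the width in a given embedding dimension?
\end{ques}

We show that the growth is linear for every $n$.

\begin{thm}\label{thm_main}
Let $H$ be a numerical semigroup with $n$ minimal generators and width $w$. Then, for all $i\ge0$,
$$\beta_i(I_H)\le\beta_i(I_H^*)\le 8n\binom{n-1}{i}w.$$
In particular, $\mu(I_H^*)\le 8nw$.
\end{thm}

Linear growth is in fact a property of curves in general. A \emph{curve} will mean a reduced closed subscheme of pure dimension one. The degree of an affine curve is that of its projective closure.

\begin{thm}\label{thm_curves}
Let $K$ be algebraically closed, of any characteristic, and let $n\ge2$ and $i\ge0$.
\begin{enumerate}
\item If $X\subset\PP^n$ is a curve of degree $d$ with homogeneous ideal $I_X$, then
$$\beta_i(I_X)\le 4n\binom{n-1}{i}d.$$
In particular, $I_X$ is generated by at most $4nd$ forms.
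\item If $C\subset\AA^n$ is an irreducible curve of degree $d$, and $I^*$ is the ideal of its tangent cone at any point, then
$$\beta_i(I^*)\le 6n\binom{n-1}{i}d.$$
\end{enumerate}
\end{thm}

For $n\ge3$, all three bounds have the correct order of growth. For projective curves we also determine the best coefficient of $d$ asymptotically in $n$.

\begin{thm}\label{thm_sharp}
Let $n\ge3$ and $0\le i\le n-1$.
\begin{enumerate}
\item There are numerical semigroups with $n$ minimal generators and arbitrarily large width $w$ such that $a_n<2w$ and $\beta_i(I_H^*)\ge 2^{3-n}w/3-2$.
\item Let $K$ be algebraically closed of characteristic zero, and let $b_i(n,d)$ be the maximum of $\beta_i(I_X)$ over all curves $X\subset\PP^n$ of degree $d$. Then
$$(n-1)\binom{n-1}{i}\le\limsup_{d\to\infty}\frac{b_i(n,d)}{d}\le\big(n+\sqrt{8n}\big)\binom{n-1}{i}.$$
The lower bound already holds for smooth rational curves.
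\end{enumerate}
\end{thm}

The proofs do not require any description of the equations. They have three ingredients.
\begin{enumerate}
\item We cut the coordinate ring, or the extended Rees algebra, by a nonzerodivisor. The result is a finite graded module over a polynomial ring $K[y]$, hence a direct sum of cyclic modules, which we call strings.
\item We bound the Betti numbers by a weighted count of strings. An infinite string has weight $1$, and a string of finite length $\lambda$ generated in degree $\alpha$ has weight $\lambda/\alpha$.
\item We show that the total weight of the finite strings is at most linear in the degree, or in the width, even though their total length can be quadratic.
\end{enumerate}

For Cohen--Macaulay rings, sharp bounds in terms of the multiplicity are due to Valla \cite{Va}. The rings considered here are usually not Cohen--Macaulay. Gruson, Lazarsfeld and Peskine \cite{GLP} bounded the degrees of the equations of a curve, and Caviglia and De Stefani \cite{CDS} bounded the number of generators of a prime ideal in each degree. We know of no earlier linear bound for the total number of equations of an arbitrary curve. The use of lexsegment ideals in the width problem goes back to \cite{CMS}. Our strings are related to the invariants of Cortadellas and Zarzuela \cite{CZ}, who decompose the tangent cone itself into cyclic modules over a polynomial ring in one variable.

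Section \ref{sec_pre} contains the estimate in terms of strings. We apply it to projective curves in Section \ref{sec_proj}, to tangent cones of irreducible curves in Section \ref{sec_tc}, and to monomial curves in Section \ref{sec_mon}.

\section{Preliminaries}\label{sec_pre}

Extending $K$ does not change the Betti numbers of $I_H$ or $I_H^*$, so we take $K$ algebraically closed throughout. For a graded module $M$ over a polynomial ring, $\beta_{i,j}(M)$ is the dimension of the degree $j$ part of the $i$th Koszul homology of $M$ with respect to the variables. We work with quotient rings, and use $\beta_i(S/I)=\beta_{i-1}(I)$. From now on $i\ge1$, and
$$c_{n,i}=n\binom{n-1}{i-1}.$$
Binomial coefficients with negative lower index are zero. For a real number $q>0$ and an integer $k\ge0$, put
$$f_q(k)=\min\Big\{\frac1{k+1},\frac{k+1}{q^2}\Big\}.$$
Since $f_q(k)$ is non-increasing in $q$, for every $\theta>0$ we have
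\begin{equation}\label{eq_f}
f_q(k)\le\frac1q,\qquad\sum_{j\ge1}f_{\theta j}(k)\le\int_0^\infty f_{\theta t}(k)\,dt=\frac2\theta.
\end{equation}
Let $P$ be a standard graded polynomial ring in $n-1\ge1$ variables.

\begin{lem}\label{lem_lex}
Let $D=P/L$ be graded of finite length, and let $q>0$. Then
$$\sum_{k\ge q-1}\beta_{i,i+k}(D)\le n\binom{n-2}{i-1}\sum_{k\ge0}f_q(k)\dim D_k.$$
\end{lem}

\begin{proof}
Among all graded ideals with a given Hilbert function, the lexsegment ideal has the largest graded Betti numbers \cite{Bi,Hu,P}. So we may assume that $L$ is a lexsegment ideal. Let $g_k$ be the number of its minimal generators of degree $k+1$, and let $h_k=\dim D_k$. By the Eliahou--Kervaire formula \cite{EK}, such a generator contributes $\binom{p-1}{i-1}$ to $\beta_{i,i+k}(D)$, where $p$ is the largest index of a variable dividing it. Hence
$$\beta_{i,i+k}(D)\le\binom{n-2}{i-1}g_k.$$

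Exactly $g_k+h_{k+1}$ monomials of degree $k+1$ have all their divisors of degree $k$ outside $L$. Add up all the exponents of these monomials. Each positive exponent has the form $u_l+1$, for a distinct pair consisting of an index $l$ and the exponent vector $u$ of a monomial of degree $k$ outside $L$. This gives
$$(k+1)(g_k+h_{k+1})\le(k+n-1)h_k.$$

Let $\psi(k)=\min\{1,(k+1)^2/q^2\}$ for $k\ge-1$. Then $\psi(k)=1$ for $k\ge q-1$, and $\psi(k)-\psi(k-1)\le2\psi(k)/(k+1)$ for $k\ge0$. Summation by parts yields
$$\sum_{k\ge q-1}g_k\le\sum_{k\ge0}\psi(k)g_k\le\sum_{k\ge0}\Big(\frac{n-2}{k+1}\psi(k)+\psi(k)-\psi(k-1)\Big)h_k\le n\sum_{k\ge0}f_q(k)h_k.\qedhere$$
\end{proof}

Adjoin to $P$ a variable $y$ of degree $1$ or $-1$. We call a graded quotient ring $B$ of $P[y]$ \emph{admissible} if it is a finite $K[y]$-module and $y$ is not nilpotent in $B$. Such a ring is a finite direct sum of graded cyclic $K[y]$-modules, its \emph{strings}. The \emph{start} $\alpha$ of a string is the degree of its generator. The \emph{length} $\lambda\in\{1,2,\ldots,\infty\}$ is its dimension over $K$.

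Let $D_j=y^jB/y^{j+1}B$, graded so that the class of $y^j$ has degree $0$. This is a nonzero graded quotient of $P$ of finite length, and
\begin{equation}\label{eq_D}
\dim(D_j)_k=\#\{\text{strings with }\alpha=k\text{ and }\lambda>j\}.
\end{equation}
In particular, all starts are nonnegative, exactly one string has start $0$, and that string is infinite. We define
$$e(B)=\#\{\text{infinite strings}\},\qquad\Lambda(B)=\sum_{\lambda<\infty}\frac\lambda\alpha.$$
Here and below, sums involving $\alpha$ and $\lambda$ run over strings. The next estimate is our main tool.

\begin{lem}\label{lem_strings}
Let $B$ be admissible, and let $q,\theta>0$. Let $\nu$ be the number of finite strings with $\alpha<\theta\lambda$. Then $\nu\le\theta\Lambda(B)$, and
\begin{equation}\label{eq_strings}
\sum_{k\ge q-1}\beta_{i,i+k}(B)\le c_{n,i}\Big(\Lambda(B)+\frac{2e(B)}\theta+\sum_{\lambda=\infty}f_q(\alpha)\Big)+\binom{n-1}{i-1}\nu.
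\end{equation}
In particular,
\begin{equation}\label{eq_total}
\sum_{k\ge0}\beta_{i,i+k}(B)\le2c_{n,i}\big(\Lambda(B)+e(B)\big).
\end{equation}
\end{lem}

\begin{proof}
Each string counted by $\nu$ contributes more than $1/\theta$ to $\Lambda(B)$, which gives the first claim. Inequality \eqref{eq_total} then follows from \eqref{eq_strings} with $q=1$ and $\theta=n$. We prove \eqref{eq_strings} in three steps.

\medskip
\noindent\textbf{Step 1.} Reduction to modules over $P$. Filter the Koszul complex of $B$ by the powers of $y$, giving filtration degree one to the exterior variable that corresponds to $y$. In each internal degree this is a finite filtration of a finite-dimensional complex. So the dimension of the homology is at most that of the associated graded complex.

The piece of filtration degree $0$ is the Koszul complex of $D_0$ over $P$. For $j\ge1$, the $j$th piece is the mapping cone of the map of Koszul complexes induced by the surjection $D_{j-1}\to D_j$. Let $E_j$ be the kernel of this surjection. Keeping track of the internal degree only on the first piece, we obtain
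\begin{equation}\label{eq_filt}
\sum_{k\ge q-1}\beta_{i,i+k}(B)\le\sum_{k\ge q-1}\beta_{i,i+k}(D_0)+\sum_{j\ge1}\sum_{k\ge0}\beta_{i-1,i-1+k}(E_j),
\end{equation}
where the Betti numbers on the right are taken over $P$. By \eqref{eq_D}, $\dim(E_j)_k$ is the number of strings with $\alpha=k$ and $\lambda=j$.

\medskip
\noindent\textbf{Step 2.} The terms of the double sum with $k<\theta j$. The Koszul complex gives $\beta_{i-1,i-1+k}(E_j)\le\binom{n-1}{i-1}\dim(E_j)_k$. So these terms add up to at most $\binom{n-1}{i-1}\nu$.

\medskip
\noindent\textbf{Step 3.} The remaining terms. For $k\ge\theta j$, the long exact sequence of $0\to E_j\to D_{j-1}\to D_j\to0$ gives
$$\beta_{i-1,i-1+k}(E_j)\le\beta_{i,i+(k-1)}(D_j)+\beta_{i-1,i-1+k}(D_{j-1}).$$
The last term vanishes if $i=1$, because $k>0$. Apply Lemma \ref{lem_lex} with parameter $\theta j$ to both terms on the right, and with parameter $q$ to the term involving $D_0$ in \eqref{eq_filt}. By \eqref{eq_D}, the remaining terms of \eqref{eq_filt} add up to at most
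$$n\binom{n-2}{i-1}\sum_{\text{strings}}\Big(f_q(\alpha)+\sum_{1\le j<\lambda}f_{\theta j}(\alpha)\Big)+n\binom{n-2}{i-2}\sum_{\text{strings}}\ \sum_{1\le j\le\lambda}f_{\theta j}(\alpha).$$
In each of the two sums over strings, a finite string contributes $\lambda$ terms, each smaller than $1/\alpha$. An infinite string contributes at most $f_q(\alpha)+2/\theta$, by \eqref{eq_f}. The two coefficients add up to $c_{n,i}$, and \eqref{eq_strings} follows.
\end{proof}

\section{Projective curves}\label{sec_proj}

Let $X\subset\PP^n$ be a curve of degree $d$ with homogeneous coordinate ring $A$. Let $\bar A$ be the product of the normalizations of the irreducible components of $A$. Since $X$ is reduced, $A\subset\bar A$. If $x,y$ is a linear system of parameters of $A$, then $A$ and $\bar A$ are finite $K[x,y]$-modules of rank $d$.

\begin{lem}\label{lem_rank}
Every graded $K[x,y]$-submodule $M\subset\bar A$ satisfies $\dim M_l\le(l+1)\rank M$ for all $l\ge0$.
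\end{lem}

\begin{proof}
The factors of $\bar A$ are nonnegatively graded normal domains of dimension two, so they are Cohen--Macaulay. Hence $\bar A$ is free over $K[x,y]$, with generators in nonnegative degrees. It therefore embeds in $K[x,y]^d$ by a map of degree zero. A submodule of $K[x,y]^d$ of rank $r$ projects injectively to a suitable set of $r$ coordinates.
\end{proof}

The form $x$ is a nonzerodivisor on $A$. So $B=A/xA$ is an admissible ring in $n$ variables, with $\deg y=1$, and it has the same graded Betti numbers as $A$.

\begin{lem}\label{lem_proj}
The parameters $x,y$ can be chosen so that $e(B)=d$ and $\Lambda(B)\le d-1$.
\end{lem}

\begin{proof}
Start with any linear system of parameters. For $k\ge-1$, let $M_k\subset A$ be the $K[x,y]$-submodule generated by the elements of degree at most $k$, and let $r_k$ be its rank. There are only finitely many distinct modules $A/M_k$, and each defines a coherent sheaf on $\PP^1$. After a linear change of $x$ and $y$, all these sheaves are locally free at the point $x=0$. Then $A/(M_k+xA)$ has rank $d-r_k$ over $K[y]$.

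Taking $k=-1$ gives $e(B)=d$. It follows that the image of $M_k$ in $B$ has rank $r_k$. This image is the sum of the strings with $\alpha\le k$, so exactly $r_k$ of these strings are infinite. The image is also a quotient of $M_k/xM_k$. Comparing dimensions in degrees at most $l$, for $l\gg0$, we get
$$\sum_{\alpha\le k,\ \lambda<\infty}\lambda+\sum_{\alpha\le k,\ \lambda=\infty}(l+1-\alpha)\le\sum_{j\le l}\dim(M_k/xM_k)_j=\dim(M_k)_l\le(l+1)r_k,$$
where the last step is Lemma \ref{lem_rank}. The terms $(l+1)r_k$ cancel, and we are left with
$$\sum_{\alpha\le k,\ \lambda<\infty}\lambda\le\sum_{\alpha\le k,\ \lambda=\infty}\alpha.$$
Divide by $k(k+1)$ and sum over $k\ge1$. Since $\sum_{k\ge\alpha}\frac1{k(k+1)}=\frac1\alpha$ for $\alpha\ge1$, the left side becomes $\Lambda(B)$. The right side becomes the number of infinite strings with positive start, which is $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_curves}(1)]
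By Lemma \ref{lem_proj} and \eqref{eq_total}, we have $\beta_i(A)=\beta_i(B)\le4c_{n,i}d$.
\end{proof}

\begin{exm}
Let $X\subset\PP^3$ be parametrized by $(s^d:s^{d-1}t:st^{d-1}:t^d)$ with $d\ge4$, and let $x,y$ be general. In degrees at most $d-2$, the ring $B$ agrees with the coordinate ring of a smooth conic. In each higher degree it has dimension $d$. There is one string with start $0$, and there are two with each start $1,\ldots,d-2$. The $d$ strings with the smallest starts are infinite, and the others have $\lambda=d-1-\alpha$. As $d$ grows, the total length of the finite strings is asymptotic to $d^2/4$, while $\Lambda(B)$ is asymptotic to $(2\log2-1)d$.
\end{exm}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(2)]
Let $1\le i\le n$. We estimate $\beta_i(A)=\beta_{i-1}(I_X)$.

\medskip
\noindent\textbf{Step 1.} The upper bound. At most $\dim P_k$ strings have start $k$. Hence $\sum_{\lambda=\infty}f_1(\alpha)=o(d)$ as $d\to\infty$, uniformly in $X$. Lemmas \ref{lem_strings} and \ref{lem_proj}, with $q=1$, give
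$$\beta_i(A)\le\Big(n+\frac{2n}\theta+\theta+o(1)\Big)\binom{n-1}{i-1}d.$$
Now take $\theta=\sqrt{2n}$.

\medskip
\noindent\textbf{Step 2.} The lower bound. Let $k\to\infty$ and put $d=\big\lceil\binom{n+k}{n}/k\big\rceil$. Since $n\ge3$, we have $k=o(d)$. Let $X\subset\PP^n$ be a general rational curve of degree $d$. It is smooth, and each restriction map $H^0(\mathcal O_{\PP^n}(l))\to H^0(\mathcal O_X(l))$ is injective or surjective \cite{Hi,BE1,BE2}. Thus $X$ lies on no hypersurface of degree $k$, and
$$\dim H^1_{\mm}(A)_k=dk+1-\binom{n+k}{n}\le k,$$
where $\mm$ is the graded maximal ideal.

Write $B=A/xA$ as a quotient of $Q=P[y]$, and let $\nn$ be the graded maximal ideal of $Q$. The rings $B$ and $Q$ agree in degrees at most $k$, and
$$\dim B_k=\frac n{n+k}\binom{n+k}{n}=(n-o(1))d,\qquad\dim B_{k+1}\le d+k.$$
The kernel of $y$ on $B_{k+1}$ lies in $H^0_{\mm}(B)_{k+1}$, which embeds in $H^1_{\mm}(A)_k$. So this kernel has dimension at most $k$.

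Consider the Koszul differential $\partial:\bigwedge^iK^n\otimes B_k\to\bigwedge^{i-1}K^n\otimes B_{k+1}$. Its image consists of cycles. Write a cycle as $\omega+\varepsilon\wedge\eta$, where $\varepsilon$ is the exterior variable of $y$ and does not occur in $\omega$ or $\eta$. If $\omega=0$, then $y\eta=0$. Therefore
$$\rank\partial\le\binom{n-1}{i-1}(d+k)+\binom{n-1}{i-2}k.$$
The Eliahou--Kervaire formula, applied to the generators of $\nn^{k+1}$ that are divisible by the last variable, gives $\beta_{i,i+k}(Q/\nn^{k+1})\ge\binom{n-1}{i-1}\dim B_k$. We conclude that
$$\beta_{i,i+k}(B)=\beta_{i,i+k}(Q/\nn^{k+1})-\rank\partial\ge(n-1-o(1))\binom{n-1}{i-1}d.\qedhere$$
\end{proof}

\section{Tangent cones of irreducible curves}\label{sec_tc}

Let $C\subset\AA^n$ be an irreducible curve through the origin, with coordinate functions $x_1,\ldots,x_n$. Let $(O,\mm)$ be its local ring at the origin, and let $G=\gr_{\mm}O$. Assume that $G/xG$ has finite length, where $x=x_1$. By Nakayama's lemma, $\mm^k=x\mm^{k-1}$ for $k\gg0$. Set $\mm^k=O$ for $k\le0$, and define
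$$\mathcal R=\bigoplus_{k\in\ZZ}\mm^k\tau^k,\qquad y=\tau^{-1},\qquad B=\mathcal R/(x\tau)=\bigoplus_{k\in\ZZ}\mm^k/x\mm^{k-1}.$$
The variables of $P$ act on $B$ as $x_2\tau,\ldots,x_n\tau$. For $k\ge1$, put
$$\sigma_k=\sum_{j=1}^k\dim\mm^j/(x\mm^{j-1}+\mm^{k+1}).$$

\begin{lem}\label{lem_rees}
The ring $B$ is admissible with $\deg y=-1$, and it has the same graded Betti numbers as $G$. Moreover,
$$\Lambda(B)+e(B)=1+\sum_{k\ge1}\frac{\sigma_k}{k(k+1)}.$$
\end{lem}

\begin{proof}
Each $B_k$ has finite length over $O$, so it is spanned by the monomials in $x_2,\ldots,x_n$ of degree at least $k$. Thus $B$ is a quotient of $P[y]$. We have $B_k=0$ for $k\gg0$. For $k\le0$, the map $y:B_k\to B_{k-1}$ is the identity of $O/xO$. So $B$ is admissible.

Both $y$ and $x\tau$ are nonzerodivisors on $\mathcal R$, and $\mathcal R/(y)=G$. The Koszul homology of $\mathcal R$ with respect to $x_1\tau,\ldots,x_n\tau,y$ therefore computes the graded Betti numbers of both $G$ and $B$.

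Since $y$ is injective on $B_k$ for $k\le0$, the finite strings lie in positive degrees. Hence they have $\lambda\le\alpha$, and every string occupies exactly $\min(\lambda,\alpha)$ positive degrees. In a degree $j\le k$, the strings with $\alpha>k$ span $y^{k+1-j}B_{k+1}$, which is the image of $\mm^{k+1}$. Consequently,
$$\sigma_k=\sum_{\alpha\le k}\min(\lambda,\alpha).$$
Dividing by $k(k+1)$ and summing over $k\ge1$ gives $\Lambda(B)+e(B)-1$.
\end{proof}

Now let $d=\deg C$, and let $A$ be the homogeneous coordinate ring of the projective closure of $C$, with homogenizing variable $x_0$. After a general linear change of $x_1,\ldots,x_n$, the ring $G/xG$ has finite length and $x_0,x$ is a system of parameters of $A$. The function field $E$ of $C$ then has degree $d$ over $F=K(x)$.

Let $V\subset E$ be the $F$-span of $1,x_1,\ldots,x_n$, and put $r_k=\dim_FV^k$. Here a product of subspaces means the span of all products of their elements. The numbers $r_k$ increase strictly until they reach $d$. Let $\rho$ be the least positive integer with $r_\rho=d$, so that $\rho\le d$.

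We use Kneser's theorem for field extensions, proved in \cite{HLX} for separable extensions and in \cite{BSZ} in general. It says that if $U,W\subset E$ are nonzero $F$-subspaces and $L$ is the field $\{c\in E\mid cUW\subset UW\}$, then
$$\dim_FUW\ge\dim_FU+\dim_FW-\dim_FL.$$
The next lemma follows by an argument familiar in additive combinatorics; compare \cite{EL}.

\begin{lem}\label{lem_growth}
For $1\le k<\rho$, we have $r_k\le2dk/\rho$.
\end{lem}

\begin{proof}
Suppose that $j\ge1$ and $(j+1)k<\rho$. Put $U=V^{jk}$ and $W=V^k$, and define $L$ as above. Since $UW\ne E$, we have $L\ne E$. The space $W$ contains $1$ and generates $E$, so $WL$ has dimension at least two over $L$. The product of $UL$ and $WL$ is $UW$. Kneser's theorem, applied to these two spaces, gives
$$r_{(j+1)k}\ge\dim_FUL+\tfrac12\dim_FWL\ge r_{jk}+\tfrac12r_k.$$
By induction, $d\ge r_{jk}\ge(j+1)r_k/2$ whenever $j\ge1$ and $jk<\rho$. Take $j=\lceil\rho/k\rceil-1$.
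\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_curves}(2)]
Move the point to the origin and choose coordinates as above. We give two bounds for $\sigma_k$ and then combine them.

\medskip
\noindent\textbf{Step 1.} $\sigma_k\le kr_k$. Fix $j\le k$, and let $M\subset O$ be the $K[x]$-module generated by the monomials of degrees $j,\ldots,k$. It is free of rank at most $r_k$, and $M/xM$ maps onto $\mm^j/(x\mm^{j-1}+\mm^{k+1})$. So each of the $k$ summands of $\sigma_k$ is at most $r_k$.

\medskip
\noindent\textbf{Step 2.} $\sigma_k\le d\rho$. The modules $x^{-j}\mm^j$, $j\ge0$, form an increasing chain with successive quotients $B_1,B_2,\ldots$. The chain stabilizes at a ring that is finite over $O$, hence contained in the normalization $\bar O$. Writing $R$ for the coordinate ring of $C$ and $\bar R$ for its normalization, we get
$$\sigma_k\le\sum_{j\ge1}\dim B_j\le\dim\bar O/O\le\dim\bar R/R.$$
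Since $r_\rho=d$, the ring $A$ contains a free $K[x_0,x]$-module with $d$ generators of degree $\rho$. Thus $\dim A_l\ge d(l+1-\rho)$, whereas $\dim\bar A_l\le d(l+1)$ by Lemma \ref{lem_rank}. The space $\bar R/R$ is the direct limit of the spaces $(\bar A/A)_l$ under multiplication by $x_0$. Its dimension is therefore at most $d\rho$.

\medskip
\noindent\textbf{Step 3.} Summation. Use Step 1 and Lemma \ref{lem_growth} for $k<\rho$, and Step 2 for $k\ge\rho$. Since $\rho\le d$, Lemma \ref{lem_rees} gives
$$\Lambda(B)+e(B)\le1+(\rho-1)\frac{2d}\rho+d\le3d.$$
By \eqref{eq_total}, $\beta_i(G)\le6c_{n,i}d$.
\end{proof}

\section{Bounding Betti numbers of monomial curves}\label{sec_mon}

We return to $H=\langle a_1,\ldots,a_n\rangle$ and write $m=a_1$, so that $a_n=m+w$. The curve has degree $m+w$, and the task is to remove the dependence on $m$.

For $s\in H$, let $\ord(s)$ be the largest number of summands in an expression of $s$ as a sum of generators. Put $\ord(s)=-\infty$ if $s\notin H$. We use the rings $G$ and $B$ of Section \ref{sec_tc} with $x=t^m$. To see that this choice is allowed, note that any sum of $m$ generators has a nonempty subsum of the form $pm$, and $p$ is at least the number of terms in that subsum. Hence
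\begin{equation}\label{eq_red}
\mm^k=x\mm^{k-1}\quad\text{for }k\ge m.
\end{equation}

\begin{lem}\label{lem_mon}
We have $e(B)=m$ and $\Lambda(B)\le w$. Every finite string satisfies $\alpha\ge m\lambda/w$.
\end{lem}

\begin{proof}
A basis of $B$ is given by the elements $t^s\tau^k$ with $s\in H$ and $\ord(s-m)+1<k\le\ord(s)$. The basis elements with a given $s$, if there are any, span a string with
$$\alpha=\ord(s),\qquad\lambda=\ord(s)-\ord(s-m)-1.$$
This string is infinite exactly when $s$ is the least element of $H$ in its residue class modulo $m$. Thus $e(B)=m$.

For $s\in H$, put $\delta(s)=s-m\ord(s)$. All generators lie in $[m,m+w]$, so $0\le\delta(s)\le w\ord(s)$. If $s-m\in H$, then the number $\lambda\ge0$ defined above satisfies
\begin{equation}\label{eq_delta}
m\lambda=\delta(s-m)-\delta(s).
\end{equation}
In particular, $m\lambda\le w\ord(s-m)\le w\alpha$.

Let $\omega$ be the least element of $H$ in some residue class. Summing \eqref{eq_delta} over $s=\omega+m,\omega+2m,\ldots$ shows that the finite strings of this class have total length at most $\delta(\omega)/m\le w\ord(\omega)/m$. All their starts exceed $\ord(\omega)$. So each of the $m$ classes contributes at most $w/m$ to $\Lambda(B)$.
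\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The inequality $\beta_i(I_H)\le\beta_i(I_H^*)$ is the standard comparison between a local ring and its tangent cone. For the other inequality, we split the Betti numbers $\beta_{i,i+k}(G)$ into two ranges.

\medskip
\noindent\textbf{Case 1.} $k+1\ge m/w$. Apply \eqref{eq_strings} with $q=\theta=m/w$. By Lemma \ref{lem_mon}, we have $\nu=0$, $\Lambda(B)\le w$ and $2e(B)/\theta=2w$. By \eqref{eq_f}, we have $\sum_{\lambda=\infty}f_q(\alpha)\le m/q=w$. In view of Lemma \ref{lem_rees}, the Betti numbers in this range add up to at most $4c_{n,i}w$.

\medskip
\noindent\textbf{Case 2.} $k+1<m/w$. The ring $A=K[t^{a_1}\tau,\ldots,t^{a_n}\tau]$ is the coordinate ring of a curve of degree at most $w$ in $\PP^{n-1}$, and it maps onto $G$. If $s$ is a sum of $l<m/w$ generators, then $s\le l(m+w)<(l+1)m$, so $\ord(s)=l$. Therefore $A_l\to G_l$ is an isomorphism for $l<m/w$.

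The number $\beta_{i,i+k}$ depends only on the components of degree at most $k+1$. So $\beta_{i,i+k}(G)=\beta_{i,i+k}(A)$ in this range. These numbers vanish if $n=2$. If $n\ge3$, they add up to at most $4c_{n-1,i}w\le4c_{n,i}w$ by Theorem \ref{thm_curves}(1).

\medskip
Together, the two cases give $\beta_i(G)\le8c_{n,i}w$.
\end{proof}

Theorem \ref{thm_sharp}(1) follows by gluing from Shibuta's example.

\begin{exm}
Let $H=\langle3a,3a+1,6a+3\rangle$ with $a\ge2$. The relations $x_1x_3=x_2^3$ and $x_2^{3j}x_3^{a-j}=x_1^{2a+1+j}$, for $0\le j\le a$, show that $I_H^*$ contains
$$J=(x_1x_3)+(x_2^3,x_3)^a.$$
A monomial $x_1^px_2^lx_3^r$ outside $J$ has $pr=0$ and $v=l+3r<3a$. Its degree in $H$ is $3a(p-r+v)+v$, and this degree determines the monomial. Since $G$ is nonzero in every degree $s\in H$, we get $I_H^*=J$.

The ideal $J$ has $a+2$ minimal generators. The socle of $G$ has basis $x_2^{3j-1}x_3^{a-j}$, $1\le j\le a-1$. Hence
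$$\sum_{l\ge0}\beta_l(G)z^l=1+(a+2)z+2az^2+(a-1)z^3.$$

To raise the embedding dimension, let $g$ be the sum of an odd and an even generator of $H$, and put $H'=\langle2a_1,\ldots,2a_n,g\rangle$. Then $K[H']=K[H][u]/(u^2-t^g)$ with $t^g\in\mm^2$, so the $k$th power of its maximal ideal is $\mm^k\oplus u\mm^{k-1}$. Its tangent cone is thus the quotient of $G[u]$ by a monic quadric. This multiplies the Betti polynomial by $1+z$, and it doubles both the width and the largest generator.

The construction can be repeated. After $n-3$ steps we obtain a semigroup with $n$ minimal generators and width $w=2^{n-3}(3a+3)$. Its largest generator is less than $2w$, and the Betti numbers $\beta_1,\ldots,\beta_n$ of its tangent cone are all at least $a-1=2^{3-n}w/3-2$.
\end{exm}

\begin{rem}
\begin{enumerate}
\item For $n=3$, the bounds of \cite{LTV} have smaller constants, and they are linear in $\min(w,m-1)$. For arbitrary $n$, our method gives such a bound up to a logarithm. Indeed, $\dim B_j\le\dim\mm^j/x\mm^j=m$, so \eqref{eq_red} gives $\sigma_k\le m\min(k,m-1)$. Lemma \ref{lem_rees} and \eqref{eq_total} then yield
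$$\beta_i(G)\le2c_{n,i}\,m(1+\log m).$$
We do not know whether the logarithm is needed.
\item The width of a monomial curve is its degree minus its multiplicity at the origin. We do not know whether, for every irreducible curve, the degree in Theorem \ref{thm_curves}(2) can be replaced by a constant multiple of this difference.
\end{enumerate}
\end{rem}

\end{document}
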